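\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\HS{{\rm HS}}
\def\sign{{\rm sign}}
\def\bB{\boldsymbol{B}}
\def\bH{\boldsymbol{H}}
\def\bS{\boldsymbol{S}}
\def\bT{\boldsymbol{T}}
\def\bV{\boldsymbol{V}}
\def\bW{\boldsymbol{W}}
\def\bX{\boldsymbol{X}}
\def\hbT{{\widehat{\bT}}}
\def\calP{{\cal P}}
\def\kotimes{\otimes\cdots\otimes}
\def\ktimes{\times\cdots\times}

\begin{document}

\title{Sharp Rank Bounds for Tensor Max-Norms and Their Applications in Tensor Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix max-norm has two extensions to higher order tensors, the atomic norm generated by rank-one sign tensors and the max-quasinorm. Both lead to completion methods whose sample size is linear in the dimension, but their dependence on the rank has been open since they were introduced for this purpose. We determine it for the Tucker rank. Over $k$th order tensors with entries in $[-1,1]$ and Tucker ranks at most $r$, the largest atomic norm is of order $r^{(k-1)/2}$ and the largest max-quasinorm is of order $r^{(k-1)^2/2}$. Consequently, atomic norm minimization completes such tensors of dimension $d\ktimes d$ to constant accuracy from $O(r^{k-1}d)$ random entries, in place of the previous $O(r^{3k-5}d)$, and it can fail with a smaller order of entries. The upper bounds hold for the CP rank as well. For the CP rank we also show that the max-quasinorm can exceed the rate $r^{(k-1)/2}$, which numerical experiments had suggested, by a power of $r$ in every order $k\ge 3$.
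\end{abstract}

\newpage

\section{Introduction}
A convex method for estimating a low rank array replaces the rank by a norm. Its guarantees then depend on how large that norm can be on arrays of a given rank. For matrices with bounded entries there is a complete answer: a matrix of rank $r$ with entries in $[-1,1]$ has max-norm at most $\sqrt r$, and Hadamard matrices attain this value. See, e.g., Linial et al.\ (2007). This inequality underlies the theory of max-norm matrix completion (Foygel and Srebro, 2011; Heiman, Schechtman and Shraibman, 2014; Cai and Zhou, 2016). Our purpose is to find its counterparts for tensors of order $k\ge 3$.

\subsection{Max-norms of tensors}
Let $\bT\in\R^{d_1\ktimes d_k}$, and write $[d]=\{1,\ldots,d\}$. The CP rank of $\bT$ is the least number of rank-one tensors that sum to $\bT$. Its $j$th Tucker rank $r_j$ is the dimension of the span of its mode-$j$ fibers, so no Tucker rank exceeds the CP rank. We denote by $\|\bT\|_\infty$ the largest absolute value of an entry, by $\|\bT\|_\HS$ the Euclidean norm, by $\|\bT\|$ the largest inner product with a rank-one tensor of unit Euclidean norm, and by $\|\bT\|_\ast$ the dual of $\|\cdot\|$.

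Ghadermarzy, Plan and Yilmaz (2019) proposed two substitutes for the rank. The \emph{atomic norm}, also called the M-norm, is
$$
\|\bT\|_\pm=\min\Big\{\sum_l|\lambda_l|:\ \bT=\sum_l\lambda_l\,s_{1l}\kotimes s_{kl},\ \ s_{jl}\in\{\pm1\}^{d_j}\Big\}.
$$
Its dual norm is
$$
\|\bW\|_\square=\max_{u_j\in[-1,1]^{d_j}}\langle \bW,u_1\kotimes u_k\rangle,
$$
and the maximum is attained at sign vectors. The \emph{max-quasinorm} is
$$
\|\bT\|_{\max}=\inf\Big\{\prod_{j=1}^k\|U_j\|_{2,\infty}:\ \bT(i_1,\ldots,i_k)=\sum_l\prod_{j=1}^kU_j(i_j,l)\Big\}.
$$
Here $\|U\|_{2,\infty}$ is the largest Euclidean norm of a row of $U$, and the number of columns is unrestricted. Both quantities are at least $\|\bT\|_\infty$. When $k=2$ they agree up to the real Grothendieck constant $K_G<1.783$.

\subsection{Dependence on the rank}
Suppose that $\|\bT\|_\infty\le1$ and that $\bT$ has CP rank $r$. Ghadermarzy, Plan and Yilmaz (2019, Theorem 7) proved that
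$$
\|\bT\|_\pm\le r^{3(k-1)/2}\qquad{\rm and}\qquad \|\bT\|_{\max}\le r^{(k^2-k)/2}.
$$
They deduced that, for fixed order and accuracy, $O(r^{3k-3}d)$ random entries suffice to estimate a $d\ktimes d$ tensor by a convex program. They also noted that the exponents need not be optimal, and left the correct ones open. Their numerical experiments on the max-quasinorm point to the rate $r^{(k-1)/2}$.

The question came up again in deterministic tensor completion. Harris and Zhu (2021) lowered the second bound to $r^{(k^2-k-1)/2}$. Harris, L\'opez, Read and Zhu (2023) lowered the first to $K_Gr^{(3k-5)/2}$, which gives the sample size $O(r^{3k-5}d)$, and pointed out the distance between such results and the parameter count $O(rkd)$. To our knowledge these are the best bounds to date.

\subsection{Sharp bounds}
Let $\alpha_k(r)$ and $\beta_k(r)$ be the suprema of $\|\bT\|_\pm$ and $\|\bT\|_{\max}$, respectively, over $k$th order tensors of all dimensions with $\|\bT\|_\infty\le 1$ and Tucker ranks at most $r$. We show that
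$$
\frac{r^{(k-1)/2}}{\sqrt{2k}}\le\alpha_k(r)\le K_G^{k-1}r^{(k-1)/2}
$$
and
$$
c_k\,r^{(k-1)^2/2}\le\beta_k(r)\le(2r-1)^{(k-1)^2/2}.
$$
Throughout, $c_k>0$ depends only on $k$ and may change from line to line. We also find the exact limit of $\alpha_k(r)^{1/k}$ as $k\to\infty$.

The upper bounds apply to tensors of CP rank $r$, and improve both of the earlier exponents for every $k\ge3$. In particular, the rate $r^{(k-1)/2}$ is valid for the atomic norm. It is not valid for the max-quasinorm: for every $k\ge3$ and all large $r$, we construct a tensor of CP rank at most $r$ with $\|\bT\|_\infty=1$ and
$$
\|\bT\|_{\max}\ge r^{(k-1)/2+0.06}.
$$
We do not determine the exact exponents for the CP rank.

The same estimates identify the sample size required by atomic norm minimization. It is of order $r^{k-1}d$ for Tucker rank $r$, and at least $r^{1.12}d$ for CP rank $r$. Part of the distance to the parameter count is therefore a property of the method, and no sharper analysis can remove it.

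\subsection{Outline}
Section \ref{sec:atomic} treats the atomic norm. Its main step is to pass from Euclidean norms to norms with $\ell_\infty$ constraints in $k-1$ directions, at a constant cost per direction. Section \ref{sec:quasi} treats the max-quasinorm and contains the construction for the CP rank. Section \ref{sec:completion} applies these results to tensor completion, and Section \ref{sec:remarks} discusses what is left open. The lemmas are proved in the Appendix.

\section{Atomic Norm of Low Rank Tensors}
\label{sec:atomic}

We start by expressing a low rank tensor through a few of its own entries. The following lemma is the rectangular maximum volume principle; see Mikhalev and Oseledets (2018).

\begin{lemma}\label{lm:vol}
Let $L\subset\R^d$ be a subspace of dimension $r\ge1$, and let $m\ge r$. There are $p_1,\ldots,p_m\in[d]$, not necessarily distinct, and a matrix $A\in\R^{d\times m}$ of rank $r$ such that
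$$
\|A\|_{2,\infty}^2\le\frac{r}{m-r+1}\qquad{\rm and}\qquad v=A\,(v(p_1),\ldots,v(p_m))^\top\quad\hbox{for all } v\in L.
$$
\end{lemma}

Apply Lemma \ref{lm:vol} to the span of the mode-$j$ fibers of $\bT\ne0$ with $m=m_j$, successively for $j=1,\ldots,k-1$. This gives
\begin{equation}\label{eq:core}
\bT=(A_1\kotimes A_{k-1}\otimes I)\bS,\qquad \|A_j\|_{2,\infty}^2\le\frac{r_j}{m_j-r_j+1},
\end{equation}
where $\bS\in\R^{m_1\ktimes m_{k-1}\times d_k}$ and every entry of $\bS$ is an entry of $\bT$.

We also need Grothendieck's inequality in its domination form. See, e.g., Pisier (2012).

\begin{lemma}\label{lm:gro}
Let $A\in\R^{d\times m}$ with $\|A\|_{2,\infty}\le1$. There is a random vector $s\in\{\pm1\}^d$ such that, for every matrix $W$ with $d$ rows,
$$
\|A^\top W\|_\HS\le K_G\,\E\|W^\top s\|_{\ell_2}.
$$
\end{lemma}

Because $W$ may have any number of columns, the lemma can be iterated over the modes of a tensor. Iterations of this kind are familiar from the theory of multiple summing operators (Bombal, P\'erez-Garc\'{\i}a and Villanueva, 2004). Write $\bS_i=\bS(\cdot,\ldots,\cdot,i)$ for the $i$th mode-$k$ slice of $\bS$.

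\begin{proposition}\label{pr:slice}
For any matrices $A_j\in\R^{d_j\times m_j}$ and any $\bS\in\R^{m_1\ktimes m_{k-1}\times d_k}$,
$$
\|(A_1\kotimes A_{k-1}\otimes I)\bS\|_\pm\le K_G^{k-1}\Big(\prod_{j=1}^{k-1}\|A_j\|_{2,\infty}\Big)\max_{i\in[d_k]}\|\bS_i\|_\HS.
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr:slice}]
By homogeneity, assume that $\|A_j\|_{2,\infty}\le1$ and $\|\bS_i\|_\HS\le1$ for all $j$ and $i$. Let $s_1,\ldots,s_{k-1}$ be independent, with $s_j$ given by Lemma \ref{lm:gro} for $A_j$. Fix a tensor $\bV$ of order $k-1$. Applying the lemma to the mode-$1$ unfolding of $(I\otimes A_2^\top\kotimes A_{k-1}^\top)\bV$ gives
$$
\|(A_1^\top\kotimes A_{k-1}^\top)\bV\|_\HS\le K_G\,\E\|(s_1^\top\otimes A_2^\top\kotimes A_{k-1}^\top)\bV\|_\HS.
$$
We condition on $s_1$ and repeat in the remaining modes to get
$$
\|(A_1^\top\kotimes A_{k-1}^\top)\bV\|_\HS\le K_G^{k-1}\,\E|\langle\bV,s_1\kotimes s_{k-1}\rangle|.
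$$
Hence, for any $\bW\in\R^{d_1\ktimes d_k}$,
\begin{align*}
\langle\bW,(A_1\kotimes A_{k-1}\otimes I)\bS\rangle
&=\sum_{i}\langle(A_1^\top\kotimes A_{k-1}^\top)\bW_i,\bS_i\rangle\\
&\le K_G^{k-1}\,\E\sum_i|\langle\bW_i,s_1\kotimes s_{k-1}\rangle|\\
&\le K_G^{k-1}\|\bW\|_\square.
\end{align*}
In the last step, the absolute values are absorbed into a sign vector in mode $k$. The claim follows by duality.
\end{proof}

For lower bounds we use the ratio
\begin{equation}\label{eq:rho}
\rho(\bT):=\frac{\|\bT\|_\HS^2}{\|\bT\|_\infty\|\bT\|_\square}\le\frac{\|\bT\|_\pm}{\|\bT\|_\infty},
\end{equation}
where the inequality is again duality.

\begin{theorem}\label{th:atomic}
Let $k\ge2$. Every $k$th order tensor $\bT$ with Tucker ranks $r_1,\ldots,r_k$ satisfies
$$
\|\bT\|_\pm\le K_G^{k-1}(r_1\cdots r_{k-1})^{1/2}\|\bT\|_\infty.
$$
Conversely, for every $r\ge1$ there is an $\bS\in\{\pm1\}^{r\ktimes r}$ with
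$$
\|\bS\|_\pm\ge\rho(\bS)\ge r^{(k-1)/2}/\sqrt{2k}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:atomic}]
Use (\ref{eq:core}) with $m_1=\cdots=m_{k-1}=m$. Each slice of the core has Euclidean norm at most $m^{(k-1)/2}\|\bT\|_\infty$. By Proposition \ref{pr:slice},
$$
\|\bT\|_\pm\le K_G^{k-1}\|\bT\|_\infty\prod_{j=1}^{k-1}\Big(\frac{mr_j}{m-r_j+1}\Big)^{1/2},
$$
and the first statement follows on letting $m\to\infty$.

For the second, let $\bS$ have independent uniform signs as entries. There are at most $2^{kr}$ rank-one sign tensors, so Hoeffding's inequality gives
$$
\P\big\{\|\bS\|_\square>(2kr^{k+1})^{1/2}\big\}\le2^{kr}e^{-kr}<1.
$$
Any realization outside this event has $\rho(\bS)\ge r^k/(2kr^{k+1})^{1/2}$.
\end{proof}

It is natural to ask whether the factor $K_G^{k-1}$ has to be exponential in $k$. Let $\theta$ be uniformly distributed on the unit sphere of $\R^r$, and put
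$$
\kappa_r=\frac1{\E|\theta(1)|}=\frac{\sqrt\pi\,\Gamma((r+1)/2)}{\Gamma(r/2)}.
$$
Thus $\kappa_2=\pi/2$, $\kappa_3=2$, and $\kappa_r\sim\sqrt{\pi r/2}$ as $r\to\infty$. For $r\ge 2$ we have $\kappa_r>\sqrt r$ by the Cauchy--Schwarz inequality, so the next result answers the question affirmatively. The rate $(\pi/2)^k$ is known in the context of Bell inequalities (\.Zukowski, 1993). The rounding step in the proof goes back to the positive semidefinite Grothendieck inequality; see Bri\"et, de Oliveira Filho and Vallentin (2010).

\begin{theorem}\label{th:order}
For all $k\ge2$ and $r\ge1$,
$$
\frac{\kappa_r^k}{8kr\log(5k)}\le\alpha_k(r)\le\kappa_r^k.
$$
In particular, $\alpha_k(r)^{1/k}\to\kappa_r$ as $k\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:order}]
Let $A$ be a matrix of rank at most $r$ with $\|A\|_{2,\infty}^2\le t$. Identify its rows isometrically with vectors $a_i\in\R^r$, and define a random vector $u$ with entries in $[-1,1]$ by
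$$
u(i)=t^{-1/2}\|a_i\|_{\ell_2}\,\sign\langle a_i,\theta\rangle.
$$
By rotation invariance, $a_i=\sqrt t\,\kappa_r\E[u(i)\theta]$. For any $w$ and any unit vector $v\in\R^r$, we therefore have
$$
\Big\langle v,\sum_iw(i)a_i\Big\rangle=\sqrt t\,\kappa_r\E[\langle u,w\rangle\langle\theta,v\rangle]\le\kappa_r\sqrt{t/r}\,\big(\E\langle u,w\rangle^2\big)^{1/2}.
$$
That is, $AA^\top\preceq(\kappa_r^2t/r)\,\E uu^\top$.

Now let $\bT\neq 0$ have Tucker ranks at most $r$ and $\|\bT\|_\infty\le1$. Apply Lemma \ref{lm:vol} in all $k$ modes with the same $m\ge r$. Then $\bT=(A_1\kotimes A_k)\bS$, where $\|\bS\|_\HS\le m^{k/2}$ and each $A_j$ is as above with $t=r/(m-r+1)$. Let $u_1,\ldots,u_k$ be the associated random vectors, taken independent. Kronecker products preserve the order of positive semidefinite matrices, so
\begin{align*}
\langle\bW,\bT\rangle^2&\le m^k\|(A_1^\top\kotimes A_k^\top)\bW\|_\HS^2\\
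&\le\Big(\frac{\kappa_r^2tm}{r}\Big)^k\E\langle\bW,u_1\kotimes u_k\rangle^2
\le\Big(\frac{\kappa_r^2m}{m-r+1}\Big)^k\|\bW\|_\square^2.
\end{align*}
Letting $m\to\infty$ proves the upper bound.

We turn to the lower bound. The unit sphere of $\R^r$ has a $1/(2k)$-net with at most $(1+4k)^r$ points. The norm $\|\bS\|$ is at most twice the maximum of $\langle \bS,v_1\kotimes v_k\rangle$ over vectors $v_j$ in this net. Hoeffding's inequality and the union bound then give an $\bS\in\{\pm1\}^{r\ktimes r}$ with
$$
\|\bS\|^2\le8kr\log(5k).
$$
Choose unit vectors $\theta_1,\theta_2,\ldots$ in $\R^r$ whose empirical distributions converge to the uniform distribution. Let $\Theta\in\R^{d\times r}$ have rows $\theta_1,\ldots,\theta_d$, and set $\bT=(\Theta\kotimes\Theta)\bS$. Then $\bT$ has Tucker ranks at most $r$ and $\|\bT\|_\infty\le\|\bS\|$. As $d\to\infty$, we have $\Theta^\top\Theta/d\to I/r$, and hence $d^{-k}\|\bT\|_\HS^2\to1$. By equicontinuity,
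$$
\max_{s\in\{\pm1\}^d}\frac{\|\Theta^\top s\|_{\ell_2}}d=\max_{\|v\|_{\ell_2}=1}\frac1d\sum_{i=1}^d|\langle\theta_i,v\rangle|\to\frac1{\kappa_r},
$$
so that $d^{-k}\|\bT\|_\square\le\|\bS\|\kappa_r^{-k}+o(1)$. It follows that $\rho(\bT)\ge\kappa_r^k/\|\bS\|^2-o(1)$, and (\ref{eq:rho}) completes the proof.
\end{proof}

\section{Max-Quasinorm of Low Rank Tensors}
\label{sec:quasi}

The max-quasinorm is not convex when $k\ge3$, and duality alone does not capture its size. We use instead that a small max-quasinorm forces fast approximation by tensors of low CP rank. The second half of the following lemma is an application of Maurey's empirical method.

\begin{lemma}\label{lm:tail}
Let $\bT\in\R^{d\ktimes d}$ have order $k\ge2$, let $K>\|\bT\|_{\max}$, and let $R\ge1$ be an integer. There are tensors $\bH$ and $\bH'$, of CP ranks at most $R$ and $2R$ respectively, such that
$$
\|\bT-\bH\|_\ast\le Kd^{k/2}R^{1-k/2}\qquad{\rm and}\qquad\|\bT-\bH'\|_\HS\le Kd^{k/2}R^{(1-k)/2}.
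$$
\end{lemma}

\begin{theorem}\label{th:quasi}
For all $k\ge2$ and $r\ge1$,
$$
c_k\,r^{(k-1)^2/2}\le\beta_k(r)\le(2r-1)^{(k-1)^2/2}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:quasi}]
Let $\bT\ne0$ have Tucker ranks at most $r$ and $\|\bT\|_\infty\le1$. Use (\ref{eq:core}) with $m_j=m=2r-1$, so that $\|A_j\|_{2,\infty}\le1$. Index the columns of the factors by $a=(a_1,\ldots,a_{k-1})\in[m]^{k-1}$, and put
$$
U_j(i,a)=A_j(i,a_j)\quad(j<k),\qquad U_k(i,a)=\bS(a_1,\ldots,a_{k-1},i).
$$
These matrices factorize $\bT$. They satisfy $\|U_j\|_{2,\infty}^2\le m^{k-2}$ for $j<k$ and $\|U_k\|_{2,\infty}^2\le m^{k-1}$. Therefore
$$
\|\bT\|_{\max}^2\le m^{(k-1)(k-2)+(k-1)}=m^{(k-1)^2}.
$$

For the lower bound, choose $\epsilon\in(0,1)$, depending only on $k$, with $\epsilon\log_2(4ek/\epsilon)\le0.1$. Write
$$
M=r^k,\qquad R=\lfloor\epsilon r^{k-1}/(2k)\rfloor,\qquad\ell=2Rkr\le\epsilon M.
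$$
If $R=0$, then $r$ is bounded in terms of $k$ and the trivial bound $\beta_k(r)\ge1$ suffices. Assume that $R\ge1$.

The entries of an $r\ktimes r$ tensor of CP rank at most $2R$ are $M$ polynomials of degree $k$ in the $\ell$ entries of its factors. By a theorem of Warren (1968), $M$ real polynomials of degree at most $k$ in $\ell\le M$ variables realize at most $(4ekM/\ell)^\ell$ sign patterns without zeros. Since $x\log(4ek/x)$ is increasing on $(0,1]$, this number is at most $2^{0.1M}$.

Suppose that a sign tensor $\bS$ satisfies $\|\bS-\bH'\|_\HS^2<M/4$ for some $\bH'$ of CP rank at most $2R$. After a small perturbation of its factors, we may assume that $\bH'$ has no zero entry. Then $\bS$ and $\sign(\bH')$ differ in fewer than $M/4$ positions. A Hamming ball of radius $M/4$ has at most $2^{0.82M}$ points, so there are at most $2^{0.92M}<2^M$ such $\bS$.

Some $\bS\in\{\pm1\}^{r\ktimes r}$ is thus at distance at least $r^{k/2}/2$ from every tensor of CP rank at most $2R$. By Lemma \ref{lm:tail},
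$$
\|\bS\|_{\max}\ge R^{(k-1)/2}/2\ge c_k\,r^{(k-1)^2/2}.
$$
Its Tucker ranks are at most $r$, which concludes the proof.
\end{proof}

The sign tensors used in this proof have CP rank of order $r^{k-1}$, so they are consistent with a bound of order $r^{(k-1)/2}$ in terms of the CP rank. To refute such a bound we need a tensor of low CP rank whose spectral norm is unusually small.

Let $N$ be a positive multiple of $4$, let $d=2^N$, and identify $[d]$ with the subsets of $[N]$. Define $\bB\in\R^{d\times d\times d}$ by
$$
\bB(a,b,c)=\begin{cases}1&\hbox{if $a,b,c$ partition $[N]$ and $|a|=|b|=N/4$,}\\0&\hbox{otherwise.}\end{cases}
$$
This is a graded piece of the subset convolution tensor, whose low rank is well known in algorithm design; see Bj\"orklund et al.\ (2007). Write
$$
\gamma=\frac54-\frac34\log_23=0.0612\ldots.
$$

\begin{lemma}\label{lm:part}
The tensor $\bB$ has CP rank at most $d$. Its mode-$3$ unfolding has $q\ge d/(N+1)$ nonzero singular values, all of which are equal. Moreover,
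$$
\|\bB\|_\HS/\|\bB\|\ge d^{1/2+\gamma}/(N+1).
$$
\end{lemma}

\begin{theorem}\label{th:cp}
Let $k\ge3$ and let $r$ be sufficiently large in terms of $k$. There is a $k$th order hypercubic tensor $\bT$ of side length and CP rank at most $r$, with $\|\bT\|_\infty=1$ and mean squared entry at least $c_k(\log r)^{-3}$, such that
$$
\|\bT\|_\pm\ge\rho(\bT)\ge r^{1/2+0.061}\qquad{\rm and}\qquad\|\bT\|_{\max}\ge r^{(k-1)/2+0.061}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:cp}]
Let $N$ be the largest multiple of $4$ with $d=2^N\le r$, so that $d>r/16$. We first spread out the entries of $\bB$. Let $O_1,O_2,O_3$ be obtained from the orthogonal Walsh--Hadamard matrix of order $d$ by multiplying its columns by independent uniform signs, and put
$$
\bB'=(O_1\otimes O_2\otimes O_3)\bB.
$$
Each entry of $\bB'$ is a polynomial of degree $3$ in these signs, with $L_2$ norm $d^{-3/2}\|\bB\|_\HS$. By Bonami's inequality, the $L_p$ norm of such a polynomial is at most $(p-1)^{3/2}$ times its $L_2$ norm for $p\ge2$. Taking $p=N$ and summing over the $d^3=8^N$ entries, we find a realization with
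$$
\|\bB'\|_\infty\le8N^{3/2}d^{-3/2}\|\bB\|_\HS.
$$

With ${\bf 1}\in\R^d$ the vector of ones, define the $k$th order tensor
$$
\bT=\|\bB'\|_\infty^{-1}\,\bB'\otimes{\bf 1}\kotimes{\bf 1}.
$$
The three properties in Lemma \ref{lm:part} are unaffected by orthogonal changes of basis, by scaling, and by the additional factors. They therefore hold for $\bT$. In addition, $\|\bT\|_\infty=1$ and $d^{-k/2}\|\bT\|_\HS\ge1/(8N^{3/2})$. Hence
\begin{equation}\label{eq:tau}
\tau:=\frac{\|\bT\|_\HS^2}{d^{k/2}\|\bT\|}\ge\frac{d^{1/2+\gamma}}{8N^{3/2}(N+1)}.
\end{equation}
Since $\|\bT\|_\square\le d^{k/2}\|\bT\|$, we get $\rho(\bT)\ge\tau$. As $\gamma>0.061$, this proves the first inequality for large $r$.

Next, take any $K>\|\bT\|_{\max}$, and let $\bH$ be given by Lemma \ref{lm:tail} with $R=\lfloor q/2\rfloor\ge q/3$. The mode-$3$ fibers of $\bH$ span a space of dimension at most $R$. Let $\bW$ be obtained from $\bT$ by projecting, in mode $3$, onto the orthogonal complement of that space. Then
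$$
\langle\bW,\bH\rangle=0,\qquad \|\bW\|\le\|\bT\|,\qquad\langle\bW,\bT\rangle\ge(1-R/q)\|\bT\|_\HS^2,
$$
where the last inequality holds because the $q$ nonzero singular values of the mode-$3$ unfolding are equal. It follows that
$$
\tfrac12\|\bT\|_\HS^2\le\langle\bW,\bT-\bH\rangle\le\|\bT\|\,Kd^{k/2}R^{1-k/2}.
$$
Together with (\ref{eq:tau}), this gives
$$
\|\bT\|_{\max}\ge\frac\tau2\Big(\frac{d}{3(N+1)}\Big)^{k/2-1}\ge c_k\frac{d^{(k-1)/2+\gamma}}{N^{(k+3)/2}},
$$
which exceeds $r^{(k-1)/2+0.061}$ for large $r$.
\end{proof}

\section{Tensor Completion}
\label{sec:completion}

Let $\bT\in\R^{d\ktimes d}$ with $\|\bT\|_\infty\le1$. We observe the entries of $\bT$ on $\Omega=\{\omega_1,\ldots,\omega_n\}$, where the $\omega_i$ are independent and uniform on $[d]^k$. Let $\calP_\Omega$ set the entries outside $\Omega$ to zero, and let $\hbT$ be any solution of
\begin{equation}\label{eq:est}
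\min_{\bX}\|\bX\|_\pm\qquad\hbox{subject to}\quad\calP_\Omega\bX=\calP_\Omega\bT,\quad\|\bX\|_\infty\le1.
\end{equation}
Parts (i) and (ii) of the next theorem show that the sample size required by (\ref{eq:est}), for fixed order and constant accuracy, is of order $r^{k-1}d$.

\begin{theorem}\label{th:main}
Let $k\ge3$.
\begin{enumerate}
\item[(i)] If $\bT$ has Tucker ranks at most $r$, then
$$
d^{-k}\,\E\|\hbT-\bT\|_\HS^2\le10K_G^{k-1}\Big(\frac{kr^{k-1}d}{n}\Big)^{1/2}.
$$
\item[(ii)] Let $d$ be a multiple of $r$, and let $D=\lfloor r^{k-1}/(128kK_G^{2k-2})\rfloor$. There is a sign tensor $\bT$ with Tucker ranks at most $r$ such that, for $n\le Dd/3$,
$$
\P\big\{d^{-k}\|\hbT-\bT\|_\HS^2\ge1/2\big\}\ge1-6\cdot2^{-D}.
$$
\item[(iii)] Let $r$ be sufficiently large in terms of $k$, and let $d\ge r$. There is a tensor $\bT$ of CP rank at most $r$, with $\|\bT\|_\infty=1$ and $d^{-k}\|\bT\|_\HS^2\ge c_k(\log r)^{-3}$, such that, for $n\le r^{1.12}d$,
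$$
\P\big\{\|\hbT-\bT\|_\HS^2\ge\|\bT\|_\HS^2/2\big\}\ge1-6\cdot2^{-r}.
$$
\end{enumerate}
Parts (ii) and (iii) also hold if the constraint $\|\bX\|_\infty\le1$ is dropped from (\ref{eq:est}).
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (i) follows the Rademacher complexity argument of Ghadermarzy, Plan and Yilmaz (2019). Let $L=\|\bT\|_\pm$, and let ${\cal K}$ be the set of tensors with $\|\bX\|_\pm\le L$ and $\|\bX\|_\infty\le1$. Then $\hbT\in{\cal K}$, and $\hbT$ has no error on the sample. For $|y|\le1$, the function $x\mapsto(x-y)^2$ is $4$-Lipschitz on $[-1,1]$. With independent uniform signs $\epsilon_i$, symmetrization and contraction give
\begin{align*}
d^{-k}\,\E\|\hbT-\bT\|_\HS^2
&\le\E\sup_{\bX\in{\cal K}}\Big\{d^{-k}\|\bX-\bT\|_\HS^2-\frac1n\sum_{i=1}^n(\bX-\bT)(\omega_i)^2\Big\}\\
&\le8\,\E\sup_{\|\bX\|_\pm\le L}\frac1n\sum_{i=1}^n\epsilon_i\bX(\omega_i)
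\le8L\Big(\frac{2kd\log2}{n}\Big)^{1/2}.
\end{align*}
The last step is the sub-Gaussian maximal inequality for the at most $2^{kd}$ rank-one sign tensors. Theorem \ref{th:atomic} now yields (i).

For (ii) and (iii), we show that the observations are also fitted by a tensor whose atomic norm is too small for it to resemble $\bT$. We use the following property of the sample.

\begin{lemma}\label{lm:split}
Let $D\ge0$ be an integer and $n\le Dd/3$. With probability at least $1-6\cdot2^{-D}$, the set $\Omega$ is a disjoint union $\Omega_1\cup\Omega_2$ such that, for $j=1,2$, each mode-$j$ slice contains at most $D$ points of $\Omega_j$.
\end{lemma}

Suppose that this event occurs and that $\|\bT\|_\infty=1$. Apply Proposition \ref{pr:slice} to $\calP_{\Omega_j}\bT$, with identity matrices and with mode $j$ in the role of mode $k$. This gives $\|\calP_{\Omega_j}\bT\|_\pm\le K_G^{k-1}\sqrt D$. Since $\calP_\Omega\bT$ is feasible, with or without the entrywise constraint,
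$$
\|\hbT\|_\pm\le\|\calP_\Omega\bT\|_\pm\le2K_G^{k-1}\sqrt D.
$$
Therefore
$$
\|\hbT-\bT\|_\HS^2\ge\|\bT\|_\HS^2-2\|\hbT\|_\pm\|\bT\|_\square\ge\|\bT\|_\HS^2\Big(1-\frac{4K_G^{k-1}\sqrt D}{\rho(\bT)}\Big).
$$
The right hand side is at least $\|\bT\|_\HS^2/2$ whenever
\begin{equation}\label{eq:fail}
D\le\rho(\bT)^2/(64K_G^{2k-2}).
\end{equation}

Repeating every index $t$ times in each mode multiplies both $\|\bT\|_\HS^2$ and $\|\bT\|_\square$ by $t^k$. It therefore preserves $\rho(\bT)$, and it also preserves the ranks. The same is true of padding with zeros.

For (ii), take the sign tensor of Theorem \ref{th:atomic} and repeat each index $d/r$ times. Then (\ref{eq:fail}) holds by the choice of $D$.

For (iii), take the tensor of Theorem \ref{th:cp}, repeat its indices as many times as fit in $[d]$, and pad with zeros. This lowers the mean squared entry by a factor of at most $2^k$. Since $\rho(\bT)^2\ge r^{1.122}$, condition (\ref{eq:fail}) holds with $D=\lceil3r^{1.12}\rceil$ for large $r$.
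\end{proof}

Theorem \ref{th:atomic} also improves the guarantees for deterministic sampling. Let $G$ be a connected $\Delta$-regular graph on $[d]$ whose nontrivial eigenvalues are at most $\lambda<\Delta$ in absolute value. Let $\Omega$ consist of the $d\Delta^{k-1}$ walks $(i_1,\ldots,i_k)$ in $G$. Harris, L\'opez, Read and Zhu (2023) proved that a tensor $\hbT$ of least atomic norm agreeing with $\bT$ on $\Omega$ satisfies
$$
d^{-k}\|\hbT-\bT\|_\HS^2\le2^k(2k-3)\frac\lambda\Delta\|\bT\|_\pm^2.
$$
Combining this with Theorem \ref{th:atomic} gives the following.

\begin{corollary}
In this setting, if $\|\bT\|_\infty\le1$ and $\bT$ has Tucker ranks at most $r$, then
$$
d^{-k}\|\hbT-\bT\|_\HS^2\le2^k(2k-3)K_G^{2k-2}\,r^{k-1}\frac\lambda\Delta.
$$
\end{corollary}

When $\lambda=O(\sqrt\Delta)$ and the order and accuracy are fixed, the required number of entries drops from $O(r^{2(k-1)(3k-5)}d)$ to $O(r^{2(k-1)^2}d)$.

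\section{Concluding Remarks}
\label{sec:remarks}

We have determined, up to factors depending only on the order, how large the atomic norm and the max-quasinorm can be on bounded tensors of given Tucker rank, and how many random entries atomic norm minimization needs for such tensors. These results concern sample size only. We do not claim that (\ref{eq:est}) can be solved efficiently.

For the CP rank a gap remains. The optimal exponent lies between $0.56$ and $(k-1)/2$ for the atomic norm, and between $(k-1)/2+0.06$ and $(k-1)^2/2$ for the max-quasinorm. This gap is connected with the exponent $\omega$ of matrix multiplication. The $m\times m$ matrix multiplication tensor has CP rank $m^{\omega+o(1)}$, spectral norm $1$ and Euclidean norm $m^{3/2}$; see Derksen (2016). After padding its sides to a power of two, we may use it in place of $\bB$ in the derivation of (\ref{eq:tau}). This shows that the exponent for the atomic norm is at least $3/(2\omega)$, which exceeds $0.63$. In particular, an upper bound with exponent below $3/4$ would imply that $\omega>2$. It would be interesting to know whether the CP exponent of the atomic norm grows linearly with $k$, as the Tucker exponent does.

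\appendix

\section{Proof of Lemma \ref{lm:vol}}
Let $b_1,\ldots,b_d\in\R^r$ be the rows of a matrix whose columns form a basis of $L$. Choose $p_1,\ldots,p_m$ to maximize the determinant of $\sum_ab_{p_a}b_{p_a}^\top$. The maximum is positive. A change of basis multiplies all such determinants by the same positive factor, so we may assume that $\sum_ab_{p_a}b_{p_a}^\top=I$.

Put $A(i,a)=\langle b_i,b_{p_a}\rangle$, which has rank $r$. Every $v\in L$ has the form $v(i)=\langle b_i,x\rangle$ for some $x\in\R^r$, and hence $v(i)=\sum_aA(i,a)v(p_a)$.

Fix $i$. The squared norm of the $i$th row of $A$ is $t=\|b_i\|_{\ell_2}^2$. Replacing $p_a$ by $i$ cannot increase the determinant, so
$$
1\ge\det(I+b_ib_i^\top-b_{p_a}b_{p_a}^\top)=(1+t)(1-\|b_{p_a}\|_{\ell_2}^2)+\langle b_i,b_{p_a}\rangle^2.
$$
Summing over $a$ gives $m\ge(1+t)(m-r)+t$, that is, $t\le r/(m-r+1)$.

\section{Proof of Lemma \ref{lm:gro}}
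Grothendieck's inequality states that, for any real matrix $C$ and any vectors $x_i,y_l$ in the unit ball of a Hilbert space,
$$
\sum_{i,l}C(i,l)\langle x_i,y_l\rangle\le K_G\|C\|_\square.
$$
Take the $x_i$ to be the rows of $A$ and optimize over the $y_l$. For any finite family $w_l\in\R^d$, this gives
$$
\sum_l\|A^\top w_l\|_{\ell_2}\le K_G\max_{s\in\{\pm1\}^d}\sum_l|\langle s,w_l\rangle|.
$$
The functions
$$
s\mapsto\sum_l\big(K_G|\langle s,w_l\rangle|-\|A^\top w_l\|_{\ell_2}\big)
$$
thus form a convex cone that contains no strictly negative function on $\{\pm1\}^d$. Separating this cone from the strictly negative functions yields a probability distribution for $s$ such that
$$
\|A^\top w\|_{\ell_2}\le K_G\,\E|\langle s,w\rangle|\qquad\hbox{for all }w\in\R^d.
$$

Now let $g$ be a standard Gaussian vector independent of $s$. If $A^\top W$ has singular values $\sigma_l$, then $\|A^\top Wg\|_{\ell_2}$ has the same distribution as $\|(\sigma_l|g_l|)_l\|_{\ell_2}$. By Jensen's inequality,
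\begin{align*}
\sqrt{2/\pi}\,\|A^\top W\|_\HS&\le\E\|A^\top Wg\|_{\ell_2}\\
&\le K_G\,\E|\langle W^\top s,g\rangle|=K_G\sqrt{2/\pi}\,\E\|W^\top s\|_{\ell_2},
\end{align*}
as claimed.

\section{Proof of Lemma \ref{lm:tail}}
Choose a factorization of $\bT$ with $\prod_j\|U_j\|_{2,\infty}\le K$, and let $u_{jl}$ be the $l$th column of $U_j$. Write $\lambda_l=\prod_j\|u_{jl}\|_{\ell_2}$, and order the columns so that $\lambda_1\ge\lambda_2\ge\cdots$. Put $\Lambda=Kd^{k/2}$. By H\"older's inequality,
$$
\sum_l\lambda_l^{2/k}\le\prod_{j=1}^k\Big(\sum_l\|u_{jl}\|_{\ell_2}^2\Big)^{1/k}\le\prod_{j=1}^k\big(d\|U_j\|_{2,\infty}^2\big)^{1/k}\le\Lambda^{2/k}.
$$
Hence $\lambda_l\le\Lambda R^{-k/2}$ for $l>R$, and
$$
Z:=\sum_{l>R}\lambda_l\le(\Lambda R^{-k/2})^{1-2/k}\Lambda^{2/k}=\Lambda R^{1-k/2}.
$$
Let $\bH$ be the sum of the first $R$ rank-one terms. Then $\|\bT-\bH\|_\ast\le Z$, which is the first claim.

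If $Z=0$, take $\bH'=\bH$. Otherwise, draw $l>R$ with probability $\lambda_l/Z$, and consider the random tensor $(Z/\lambda_l)\,u_{1l}\kotimes u_{kl}$. It has mean $\bT-\bH$ and Euclidean norm $Z$. The average of $R$ independent copies has expected squared distance at most $Z^2/R$ from its mean. Adding a suitable realization of this average to $\bH$ gives $\bH'$.

\section{Proof of Lemma \ref{lm:part}}
Three sets of total size $N$ partition $[N]$ if and only if their symmetric difference is $[N]$. Write $\chi_z(a)=(-1)^{|z\cap a|}$. For $|a|=|b|=N/4$ and $|c|=N/2$, we then have
$$
\bB(a,b,c)=2^{-N}\sum_{z\subseteq[N]}(-1)^{|z|}\chi_z(a)\chi_z(b)\chi_z(c).
$$
Setting each factor to zero on sets of the wrong size shows that $\bB$ has CP rank at most $2^N$.

The nonzero rows of the mode-$3$ unfolding are indexed by the $q=\binom N{N/2}\ge2^N/(N+1)$ sets $c$ of size $N/2$. They have disjoint supports and equal norms, which proves the statement on singular values. Furthermore,
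\begin{equation}\label{eq:hs}
\|\bB\|_\HS^2=\binom N{N/2}\binom{N/2}{N/4}\ge\frac{2^{3N/2}}{(N+1)^2}.
\end{equation}

It remains to bound the spectral norm. Let $\eta=\sqrt{4/3}$. We claim that, for nonnegative $x,y,z\in\R^2$,
\begin{equation}\label{eq:one}
x_1y_0z_0+x_0y_1z_0+\eta x_0y_0z_1\le\sqrt{3/2}\,\|x\|_{\ell_2}\|y\|_{\ell_2}\|z\|_{\ell_2}.
\end{equation}
We may take $(x_0,x_1)=(\cos\phi,\sin\phi)$ and $(y_0,y_1)=(\cos\psi,\sin\psi)$. With $t=\cos(\phi+\psi)$, we have $0\le x_0y_0\le(1+t)/2$, and so
$$
(x_1y_0+x_0y_1)^2+\eta^2x_0^2y_0^2\le1-t^2+\frac{(1+t)^2}3=\frac32-\frac23\Big(t-\frac12\Big)^2.
$$
The Cauchy--Schwarz inequality gives (\ref{eq:one}).

Next, for every $N\ge0$ and all nonnegative functions $f,g,h$ on the subsets of $[N]$,
$$
\sum_{a\sqcup b\sqcup c=[N]}\eta^{|c|}f(a)g(b)h(c)\le(3/2)^{N/2}\|f\|_{\ell_2}\|g\|_{\ell_2}\|h\|_{\ell_2}.
$$
This follows by induction on $N$. Split the sum according to which of $a,b,c$ contains the element $N$, and apply the induction hypothesis to each of the three parts. Then use (\ref{eq:one}), where $x_1$ and $x_0$ are the norms of $f$ restricted to the sets that do and do not contain $N$, and $y,z$ are defined likewise from $g,h$.

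The entries of $\bB$ are nonnegative, and $|c|=N/2$ on its support. Therefore
$$
\|\bB\|^2\le(3/2)^N\eta^{-N}=(3\sqrt3/4)^N.
$$
Together with (\ref{eq:hs}), this gives
$$
\frac{\|\bB\|_\HS^2}{\|\bB\|^2}\ge\frac{(2^{7/2}3^{-3/2})^N}{(N+1)^2}=\frac{d^{1+2\gamma}}{(N+1)^2}.
$$

\section{Proof of Lemma \ref{lm:split}}
The statement is trivial for $D\le2$, so let $D\ge3$. Form a bipartite multigraph on two copies of $[d]$, with one edge for each $\omega_i$, joining its first coordinate to its second.

Fix a set of $s\ge1$ vertices and put $x=s/(2d)\le1$. Each edge lies inside this set with probability at most $x^2$, independently of the others. The probability that some set of $s$ vertices contains at least $Ds$ edges is therefore at most
$$
\binom{2d}s\Big(\frac{enx^2}{Ds}\Big)^{Ds}\le\Big\{\frac ex\Big(\frac{enx}{2dD}\Big)^D\Big\}^s\le(e2^{-D})^s,
$$
where we used $n\le Dd/3$. The sum of these bounds over $s\ge1$ is at most $6\cdot2^{-D}$.

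Outside this event, every collection of edges has at most $D$ times as many members as it has endpoints. By Hall's theorem, each edge can be assigned to one of its endpoints so that no vertex receives more than $D$ edges. Let $\Omega_1$ consist of the sampled positions assigned to their first coordinate, and let $\Omega_2=\Omega\setminus\Omega_1$. These sets have the required property.

\end{document}
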